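\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Partially directed paths in a wedge of arbitrary slope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count partially directed paths from the origin in the symmetric wedge $|Y|\le pX$ and the asymmetric wedge $0\le Y\le pX$. Janse van Rensburg, Prellberg and Rechnitzer solved both models for $p=1$, leaving one step in the asymptotics of the second unproved. We give both generating functions for every integer $p\ge1$, and we find the asymptotics for every real $p>0$. In the symmetric wedge this includes the second exponential term, and in the asymmetric wedge it is a complete expansion. We also prove that neither length generating function is D-finite when $p$ is an integer or is irrational.
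\end{abstract}

\section{Introduction}
Directed lattice paths confined by one line of rational slope have algebraic generating functions, which the kernel method computes \cite{BF02,BW19}. Two lines meeting at an angle are harder to handle, since no translation maps the region between them onto itself. Such wedges are also a standard setting for confined polymers. The growth constant of self-avoiding walks does not depend on the angle \cite{HW85}, so the confinement is felt only in finer asymptotics. We determine these for partially directed paths at every slope.

\subsection{Directed and partially directed paths}
A partially directed path, or simply a path, is a self-avoiding path in $\Z^2$ with unit north, south and east steps. Paths have length generating function $(1+t)/(1-2t-t^2)$ and growth constant $\mu=1+\sqrt2$. For real $p>0$, let $v_{n,p}$ and $w_{n,p}$ count the $n$-step paths from the origin in $|Y|\le pX$ and in $0\le Y\le pX$. Let $V_p(t)$ and $W_p(t)$ be their generating functions.

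Janse van Rensburg, Prellberg and Rechnitzer \cite{JPR08} proved that both sequences have growth constant $\mu$. They introduced the iterated kernel method, found $V_1$ and $W_1$, and obtained the asymptotics of $v_{n,1}$. Their asymptotic formula for $w_{n,1}$ assumes a uniform error bound that they did not prove. They noted that the iteration should extend to integers $p>1$, but regarded that case as intractable. Bijections for $p=1$ were later found by Rubey \cite{Ru} and Poznanovi\'c \cite{Po}.

The method has also been applied to fully directed paths in a wedge of slope $1/2$ \cite{JPR07}, and to singular quadrant walks with small steps \cite{MR09,MM14}. Those papers deduce non-D-finiteness from an infinite set of singularities. Related alternating series occur for Brownian motion between two lines \cite{Doob} and for harmonic functions of singular walks with large steps \cite{HRT}. We know of no earlier solution or sharp asymptotics for $V_p$ or $W_p$ with $p\ne1$.

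\subsection{Partially directed paths in wedges}
Theorems~\ref{thm:V} and~\ref{thm:W} give $V_p$ and $W_p$ for every integer $p\ge1$. For every real $p>0$, Theorems~\ref{thm:v} and~\ref{thm:w} show that
\begin{align}
v_{n,p}&=A_0\mu^n+\frac{\nu_p^{\,n}}{n^{3/2}}\bigl(A_1+(-1)^nA_2+o(1)\bigr),\label{eq:v}\\
w_{n,p}&\sim\frac{\mu^n}{\sqrt n}\Bigl(B_0+\frac{B_1}{n}+\frac{B_2}{n^2}+\cdots\Bigr).\label{eq:w}
\end{align}
The constants depend on $p$ and satisfy $A_0>0$, $A_1>|A_2|$ and $B_0>0$. The rate $\nu_p\in(1,\mu)$ is defined in Section~\ref{sec:growth}. The case $p=1$ of \eqref{eq:w} supplies the proof missing from \cite{JPR08}.

Theorem~\ref{thm:D} shows that neither $V_p$ nor $W_p$ is D-finite if $p$ is an integer or is irrational. For $p=1$ this is implicit in the natural boundary reported in \cite{JPR08}. We do not decide D-finiteness for the remaining rational slopes.

\section{Growth constants in wedges}\label{sec:growth}
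We work in the wedge $-qX\le Y\le pX$, where $q=p$ or $q=0$, and put $U_k=\lfloor pk\rfloor$ and $L_k=\lfloor qk\rfloor$. Let $y$ mark vertical steps and $z$ the final height. Unrestricted paths with $k$ horizontal steps are counted by $\Lambda_y(z)^{k+1}$, where
\[
\Lambda_y(z)=\sum_{d\in\Z}y^{|d|}z^d=\frac{1-y^2}{(1-yz)(1-y/z)}.
\]
For $p\ge0$ and $0<t<1$ define
\[
\rho_p(t)=\min_{t<z<1/t}t\Lambda_t(z)z^{-p}.
\]
The minimum is attained at the larger root $c_p(t)$ of $(p+1)z^2-p(t+1/t)z+p-1$. We have $c_0=1$, and $c_p>1$ for $p>0$. The function $\rho_p$ is analytic, has positive derivative, and increases from $0$ to $\infty$. Define $t_p$, $u_p$ and $\nu_p$ by
\[
\rho_p(t_p)=1,\qquad u_p=c_p(t_p),\qquad \nu_p=1/t_p.
\]
Then $t_0=1/\mu$, and $t_p>t_0$ for $p>0$. For example, $\nu_1=\sqrt5$.

An \emph{exit path} lies in the wedge except for its last vertex. Let the polynomials $f_k(y)$ and $g_k(y)$ count exit paths ending at $(k,U_k+1)$ and at $(k,-L_k-1)$. Put
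\[
f(\xi;y)=\sum_kf_k(y)\xi^k,\quad g(\xi;y)=\sum_kg_k(y)\xi^k,\quad F(t)=f(t;t),\quad G(t)=g(t;t).
\]

\begin{lemma}\label{lem:exit}
Paths in the wedge have generating function
\begin{equation}\label{eq:exit}
\frac{1+t-F(t)-G(t)}{1-2t-t^2}.
\end{equation}
For $0<t<1$ we have $f_k(t)t^k\le\Lambda_t(c_p(t))\rho_p(t)^k$, and likewise for $g_k$ with $q$ in place of $p$.
\end{lemma}
\begin{proof}
A path can leave the wedge only by a vertical step. The continuations after a vertical step are counted by
\[
\frac1{1-t}\Bigl(1+\frac{t(1+t)}{1-2t-t^2}\Bigr)=\frac1{1-2t-t^2}.
\]
This gives \eqref{eq:exit}. For the bound, use $f_k(t)\le\Lambda_t(z)^{k+1}z^{-U_k-1}$ with $z=c_p(t)$.
\end{proof}

Lemma~\ref{lem:exit}, and Proposition~\ref{prop:fe} below, also hold for paths starting at $(N,0)$, with $U_{k+N}$ and $L_{k+N}$ in place of $U_k$ and $L_k$. The bound on $f_k$ then gains a factor $c_p(t)^{-pN}$.

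\begin{corollary}\label{cor:A}
For every $p>0$ we have $v_{n,p}\sim A_0\mu^n$, where $A_0=\frac\mu2\bigl(1-\sqrt2F(t_0)\bigr)>0$.
\end{corollary}
\begin{proof}
Here $G=F$ converges for $|t|<t_p$, so $A_0$ comes from the residue of \eqref{eq:exit} at $t_0$. For paths from $(N,0)$ the corresponding constant tends to $\mu/2$ as $N\to\infty$. Prefixing $N$ horizontal steps to these paths shows that $A_0>0$.
\end{proof}

\section{Functional equations for walks in wedges}
The following form of Wald's identity replaces the two-variable recurrence of \cite{JPR08}. It holds for all real slopes.

\begin{prop}\label{prop:fe}
Let $0<|y|<1$ and $\Lambda=\Lambda_y(z)$. For $z$ near $1/y$ or near $y$, in neighbourhoods that are locally uniform in $y$,
\begin{equation}\label{eq:wald}
(z-y)\sum_kf_k(y)z^{U_k}\Lambda^{-k}+(z^{-1}-y)\sum_kg_k(y)z^{-L_k}\Lambda^{-k}=1-y^2 .
\end{equation}
\end{prop}
\begin{proof}
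Let the Laurent polynomial $E_k(z)$ count paths in the wedge with $k$ horizontal steps. Cutting every other path at its first exit gives
\[
\Lambda^{k+1}=E_k(z)+\sum_{j\le k}\Bigl(\frac{f_jz^{U_j+1}}{1-yz}+\frac{g_jz^{-L_j-1}}{1-y/z}\Bigr)\Lambda^{k-j},
\]
which is an identity of rational functions of $z$. Each of $E_k$, $f_kz^{U_k}$ and $g_kz^{-L_k}$ has total weight at most $\Lambda_{|y|}(1)^{k+1}$ and exponents $O(k)$. So they grow at most exponentially, locally uniformly in $y$ and $z\neq0$. On the other hand, $1/\Lambda$ vanishes at $z=y^{\pm1}$. Multiply by $(1-yz)(1-y/z)\Lambda^{-k}$ and let $k\to\infty$.
\end{proof}

Define an affine map $N_z$ by
\[
N_z(w)=w'\iff(z-y)w'+(z^{-1}-y)w=1-y^2 .
\]
Put $M_z=N_z$ for the symmetric wedge and $M_z=N_z\circ N_z$ for the asymmetric wedge. In both cases
\begin{equation}\label{eq:inv}
M_{1/z}=M_z^{-1}.
\end{equation}
Let $z$ be near $1/y$. When $q=0$, equation \eqref{eq:wald} at the point $1/z$ reads
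\begin{equation}\label{eq:g}
g(1/\Lambda;y)=N_z\Bigl(\sum_kf_k(y)\Lambda^{-k}z^{-U_k}\Bigr).
\end{equation}
For integer $p$ put
\[
\xi(z)=\frac{z^p}{\Lambda_y(z)}=\frac{z^{p-1}(1-yz)(z-y)}{1-y^2},\qquad\text{so that}\quad\xi(1/z)=z^{-2p}\xi(z).
\]
Now use \eqref{eq:wald} at $z$, together with $g=f$ or with \eqref{eq:g}. In both wedges this gives
\begin{equation}\label{eq:f}
f(\xi(z);y)=M_z\bigl(f(\xi(1/z);y)\bigr).
\end{equation}
By Lemma~\ref{lem:exit}, $f(\xi;y)$ converges for $|\xi|<\xi_c(|y|)$, where $\xi_c(y)=y/\rho_p(y)$. For real $y\in(0,1)$, analytic continuation therefore extends \eqref{eq:f} to $c_p(y)<z\le1/y$. In the same way \eqref{eq:g} extends to $1<z\le1/y$.

\section{Solving the symmetric case}
\subsection{Iterated kernel method for integer $p$}\label{sec:it}
Let $p\ge1$ be an integer. Set $y=t$ and $z=(1+t^2K)/(t(1+K))$, and define
\[
\varphi(K)=\frac{K(1+t^2K)^{p-1}}{(1+K)^{p+1}},\qquad R(K)=\frac{t^2K(1+K)}{1+t^2K}.
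\]
Direct substitution gives
\[
\xi(z)=(1-t^2)t^{-p}\varphi(K),\qquad N_z(w)=t(1+K)-R(K)w.
\]
Since $\varphi(K)=K+O(K^2)$, there are unique series $\beta(K)\in K\Z[t][[K]]$ and $\kappa\in t\Z[[t]]$ with
\[
\varphi(\beta(K))=\frac{t^{2p}K(1+K)^{p-1}}{(1+t^2K)^{p+1}},\qquad\varphi(\kappa)=\frac{t^{p+1}}{1-t^2}.
\]
Both are algebraic. Replacing $K$ by $\beta(K)$ turns $\xi(z)$ into $\xi(1/z)$, and setting $K=\kappa$ turns it into $t$. Write $\beta_n$ for the $n$th iterate of $\beta$.

As $t^{pk}$ divides $f_k(t)$, the series $\Theta(K)=f(\xi(z);t)$ lies in $\Z[t][[K]]$. Equation \eqref{eq:f} becomes $\Theta(K)=t(1+K)-R(K)\Theta(\beta(K))$. Since $K$ divides $R(K)$, iteration converges formally, and \eqref{eq:exit} gives the following result.

\begin{theorem}\label{thm:V}
For every integer $p\ge1$,
\[
V_p(t)=\frac{1+t-2\Theta(\kappa)}{1-2t-t^2},\qquad
\Theta(K)=t\sum_{n\ge0}(-1)^n\bigl(1+\beta_n(K)\bigr)\prod_{j<n}R(\beta_j(K)).
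\]
\end{theorem}

The $n$th term of $\Theta(\kappa)$ has order $t^{pn^2+3n+1}$. For $p=1$ we have $\beta(K)=t^2K$, and the product telescopes to give $\Theta(K)=t(1+K)\sum_n(-1)^nt^{n^2+n}K^n$. This is the solution in \cite{JPR08}.

\begin{lemma}\label{lem:root}
Let $p\ge0$ be an integer and $0<|t|\le t_p$. Exclude $t=t_p$, and also $t=-t_p$ if $p$ is odd. Then $t\Lambda_t(z)=z^p$ has exactly one root $u(t)$ with $|u|>u_p$, and this root is simple. Near $t_p$ it is an analytic function of $\sqrt{t_p-t}$, with $u(t_p)=u_p$.
\end{lemma}
\begin{proof}
Suppose that $\sum_dt^{1+|d|}z^{d-p}=1$ with $|z|=u_p$. Then $|t|=t_p$ and every term is positive. Hence $tz$, $t/z$ and $tz^{-p}$ are positive, which happens only at the excluded points. So the number of roots outside the circle $|z|=u_p$ is constant. As $t\to0$, one root tends to $\infty$ and the others tend to $0$. Finally, $u_p$ is a double root at $t=t_p$, and $\rho_p'(t_p)>0$.
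\end{proof}

For integer $p\ge1$ and either wedge, \eqref{eq:f} gives
\begin{equation}\label{eq:F}
F(t)=M_u\bigl(f(tu^{-2p};t)\bigr),\qquad u=u(t).
\end{equation}
For $0<|t|\le t_p$ we have $|tu^{-2p}|<\xi_c(|t|)$. So $F$ is analytic on $|t|\le t_p$ away from the excluded points, and near $t_p$ it is analytic in $\sqrt{t_p-t}$. For odd $p$ the function $F$ is odd, because an exit path ending at $(k,pk+1)$ has odd length.

\subsection{Paths below a single line}\label{sec:line}
Now let $p>0$ be real. The exponent $-3/2$ below is classical for first passage against a drift \cite{Ig}. We need it by length and uniformly in the starting point. The Banach algebra step follows \cite{CNW}.

A \emph{block} is a horizontal step followed by a vertical run of signed length $d\in\Z$. It changes $Y-pX$ by $d-p$, so we encode blocks by the measure $m_t=\sum_dt^{1+|d|}\delta_{d-p}$. For $s\ge0$, let $T(t;s)$ count block sequences whose cumulative change first exceeds $s$ at the last block. Put
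\[
\A_t=\sum_{k\ge1}\frac1k\,m_t^{*k}\big|_{(0,\infty)}=\sum_na_nt^n,\qquad
\B_t=\A_t-\A_t(\mathbb R)\delta_0,\qquad\Pi_t=\exp\B_t=\sum_n\pi_nt^n,
\]
where the exponential is taken under convolution. For small $t>0$, $m_t$ is the step law of a killed random walk. Spitzer's identity \cite{Sp} states that the maximum of this walk has law $\Pi_t$. Hence
\begin{equation}\label{eq:spitzer}
T(t;s)=\Pi_t((s,\infty)).
\end{equation}

Since $t_p\Lambda_{t_p}(1)<t_p\Lambda_{t_p}(u_p)=u_p^p$, we can fix $u_*\in(1,u_p)$ and $t_*\in(t_p,1)$ with
\begin{equation}\label{eq:star}
t_*\Lambda_{t_*}(1)u_*^{-p}<1.
\end{equation}
We work in the Banach algebra of measures on $[0,\infty)$ with norm $\|m\|=\int u_*^x\,|m|(dx)$.

\begin{lemma}\label{lem:T}
Uniformly in $s\geq0$ we have $[t^n]T(t;s)=O(u_*^{-s}\nu_p^nn^{-3/2})$. For fixed $s$,
\[
[t^n]T(t;s)=\bigl(\tau(s)+(-1)^n\tilde\tau(s)+o(1)\bigr)\nu_p^nn^{-3/2}.
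\]
Here $\inf_{[0,1]}\tau>0$, and $\tilde\tau=0$ unless $p$ is a quotient of odd integers. For irrational $p$, $\tau(s)$ is a positive constant times $\int_{[0,s]}u_p^{x-s}\,\Pi_{t_p}(dx)$.
\end{lemma}
\begin{proof}
Give a block the probability $t_p^{1+|d|}u_p^{d-p}$. By the definitions of $t_p$ and $u_p$, these probabilities sum to $1$ and $d$ has mean $p$. Let $\ell$ be the mean length of a block. Let $P_k(n,Y)$ be the probability that $k$ blocks have length $n$ and height $Y$. Then
\[
t_p^na_n=\sum_{k\le n}\frac1k\sum_{Y>pk}u_p^{pk-Y}P_k(n,Y)\,\delta_{Y-pk}.
\]
The vectors $(|d|,d)$ include $0$ and generate the lattice of pairs with even sum. Put $\mathbf x=(n-\ell k,Y-pk)/\sqrt k$. The local limit theorem \cite[Theorem 22.1]{BR} gives a centred Gaussian density $\mathfrak n$ on $\mathbb R^2$ such that
\[
\sup_{Y\equiv n-k\ (\mathrm{mod}\ 2)}(1+|\mathbf x|^2)\,\bigl|kP_k(n,Y)-2\mathfrak n(\mathbf x)\bigr|\to0\qquad(k\to\infty).
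\]
So the $k$th term of $t_p^na_n$ has norm $O\bigl(k^{-2}/(1+(n-\ell k)^2/k)\bigr)$. Summing gives $\|a_n\|=O(\nu_p^nn^{-3/2})$. The terms with $|n-\ell k|>D\sqrt n$ contribute $O(n^{-3/2}/D+n^{-2}\log n)$ to $t_p^n\|a_n\|$. For fixed $x\ge0$ it follows that
\[
t_p^na_n((x,\infty))=\sum_{k\le n}\frac2{k^2}\,\mathfrak n\Bigl(\frac{n-\ell k}{\sqrt k},0\Bigr)H_x\bigl(n-(p+1)k\bigr)+o(n^{-3/2}),
\]
where $H_x(\theta)$ is the sum of $u_p^{-j}$ over $j\in\theta+2\Z$ with $j>x$.

The averages of $H_x(n-(p+1)k)$ over long intervals of $k$ converge, uniformly in the position of the interval. For irrational $p$ this is Weyl's theorem, and the limit is $\frac12\int_x^\infty u_p^{-j}\,dj$. For rational $p$ it follows from periodicity, and the limit depends only on $x$ and the parity of $n$. It is independent of $n$ if some multiple of $p+1$ is an odd integer, which holds unless $p$ is a quotient of odd integers. Thus
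\[
n^{3/2}t_p^na_n((x,\infty))=\alpha(x)+(-1)^n\tilde\alpha(x)+o(1),
\]
where $\alpha$ is positive and non-increasing.

Series whose coefficients have norm $O(\nu_p^nn^{-3/2})$ form a Banach algebra, so $\|\pi_n\|=O(\nu_p^nn^{-3/2})$. With \eqref{eq:spitzer} this proves the uniform bound. Next, $\partial_t\Pi=\Pi*\partial_t\B$ gives
\[
n\,\pi_n((s,\infty))=\sum_{j<n}(n-j)\int_{[0,s]}a_{n-j}((s-x,\infty))\,\pi_j(dx).
\]
The terms with $j>n/2$ total $O(\nu_p^n/n)$. Dominated convergence for the other terms gives the expansion, with
\[
\tau(s)=\int_{[0,s]}\alpha(s-x)\,\Pi_{t_p}(dx),\qquad
\tilde\tau(s)=\int_{[0,s]}\tilde\alpha(s-x)\,\Pi_{-t_p}(dx).
\]
Finally, $\Pi_{t_p}$ is a positive measure with an atom at $0$, so $\inf_{[0,1]}\tau>0$.
\end{proof}

\subsection{Asymptotics for all $p>0$}
\begin{prop}\label{prop:F}
In either wedge,
\[
[t^n]F=\bigl(C+(-1)^n\tilde C+o(1)\bigr)\nu_p^nn^{-3/2},
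\]
where $C>0$ and $|\tilde C|\le C$. Moreover $\tilde C=0$ unless $p$ is a quotient of odd integers.
\end{prop}
\begin{proof}
Consider block sequences from $(N,U_N)$ in which only the last block ends outside the wedge. Let $F_N$ count those that end above it, so that $F=t+(1-t)F_0$. Let $\sigma$ range over those that end below it. Write $|\sigma|$ for the length of $\sigma$, and $s_\sigma$ for the value of $pX-Y$ at its endpoint. Subtracting the sequences that pass below the wedge first gives
\begin{equation}\label{eq:FN}
F_N(t)=T(t;pN-U_N)-\sum_\sigma t^{|\sigma|}T(t;s_\sigma).
\end{equation}
If $\sigma$ has $k$ blocks then $s_\sigma\ge p(N+k)$. By \eqref{eq:star},
\begin{equation}\label{eq:dom}
\sum_\sigma t_*^{|\sigma|}u_*^{-s_\sigma}\le u_*^{-pN}\sum_{k\ge1}\bigl(t_*\Lambda_{t_*}(1)u_*^{-p}\bigr)^k=O(u_*^{-pN}).
\end{equation}
Lemma~\ref{lem:T} and dominated convergence now give an expansion of the stated form for $F_N$. Its non-oscillating constant is
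\begin{equation}\label{eq:CN}
C_N=\tau(pN-U_N)-\sum_\sigma t_p^{|\sigma|}\tau(s_\sigma).
\end{equation}
By \eqref{eq:dom}, $C_N>0$ for large $N$. Coefficientwise $F_0\ge t^{N+U_N}F_N$, so $C_0>0$ and $C=(1-t_p)C_0>0$. Since $F$ has non-negative coefficients, $|\tilde C|\le C$.
\end{proof}

\begin{theorem}\label{thm:v}
Formula \eqref{eq:v} holds for every real $p>0$, with $A_0$ as in Corollary~\ref{cor:A} and
\[
A_1=\frac{2C}{t_p^2+2t_p-1},\qquad A_2=\frac{2\tilde C}{t_p^2-2t_p-1}.
\]
We have $A_1>|A_2|$, and $A_2=0$ unless $p$ is a quotient of odd integers. For integer $p$ the term $o(1)$ is $O(1/n)$.
\end{theorem}
\begin{proof}
Put $e_j=[t^j](2F-1-t)$. Partial fractions in \eqref{eq:exit} give
\[
2\sqrt2\,(v_{n,p}-A_0\mu^n)=\sum_{j>n}e_j\mu^{n-j+1}-t_0\sum_{j\le n}e_j(-t_0)^{n-j}.
\]
Since $t_0<\nu_p<\mu$, Proposition~\ref{prop:F} and dominated convergence give \eqref{eq:v}. The inequality $A_1>|A_2|$ follows from $0<t_p^2+2t_p-1<1+2t_p-t_p^2$. For integer $p$, apply singularity analysis \cite{FO} using the properties of $F$ listed after \eqref{eq:F}.
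\end{proof}

\section{Partially directed paths in the asymmetric wedge}
\subsection{Solving for integer $p$}
We keep the notation of Section~\ref{sec:it}. Now $M_z(w)=t(1+K)(1-R)+R^2w$. Also
\[
\frac1{\Lambda_t(z)}=\frac{(1-t^2)K}{(1+K)(1+t^2K)},
\]
which equals $t$ for a unique series $K=\lambda\in t\Z[[t]]$. Iterating \eqref{eq:f} gives $F$, and setting $K=\lambda$ in \eqref{eq:g} then gives $G$.

\begin{theorem}\label{thm:W}
For every integer $p\ge1$,
\[
W_p(t)=\frac{1-t\lambda-\Theta^*(\kappa)+R(\lambda)\Theta^*(\beta(\lambda))}{1-2t-t^2},
\]
where
\[
\Theta^*(K)=t\sum_{n\ge0}\bigl(1+\beta_n(K)\bigr)\bigl(1-R(\beta_n(K))\bigr)\prod_{j<n}R(\beta_j(K))^2.
\]
\end{theorem}

\subsection{Asymptotics for all $p>0$}
Let $v=v(t)$ be the root given by Lemma~\ref{lem:root} for slope $0$. It satisfies
\begin{equation}\label{eq:vroot}
v+v^{-1}=t+t^{-1}-(1-t^2)=2+(1-t)(1-2t-t^2)/t.
\end{equation}
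For real $p>0$ put $\Phi(t,z)=\sum_kf_k(t)t^kz^{-U_k}$. By Lemma~\ref{lem:exit}, $\Phi$ is analytic where $\rho_p(|t|)<|z|^p$. Equation \eqref{eq:g} with $y=t<t_0$ gives
\begin{equation}\label{eq:G}
G(t)=N_v\bigl(\Phi(t,v)\bigr).
\end{equation}

\begin{theorem}\label{thm:w}
The asymptotic expansion \eqref{eq:w} holds for every real $p>0$, with
\[
B_0=\sqrt{\frac\mu{2\pi}}\Bigl(\mu-\sum_{k\ge0}\bigl(U_k+2+\sqrt2\bigr)f_k(t_0)t_0^k\Bigr)>0.
\]
\end{theorem}
\begin{proof}
By \eqref{eq:exit} and \eqref{eq:G}, $W_p=\mathcal N(t,v)/(1-2t-t^2)$, where
\[
\mathcal N(t,z)=1+t-\Phi(t,1)-N_z(\Phi(t,z)).
\]
Since $\rho_p(t_0)<1$, Lemma~\ref{lem:root} shows that $W_p$ is analytic on $|t|\le t_0$ except at $t_0$. Moreover $\mathcal N$ is analytic near $(t_0,1)$, with $\mathcal N(t,1)=0$ and
\[
\partial_z\mathcal N(t,1)=\frac{1+t}{1-t}-\sum_k\Bigl(U_k+\frac2{1-t}\Bigr)f_k(t)t^k.
\]
By \eqref{eq:vroot}, $v-1\sim2\sqrt{t_0(1-\mu t)}$, while $1-2t-t^2\sim2\sqrt2\,t_0(1-\mu t)$. Hence $W_p$ has a convergent expansion in powers of $\sqrt{1-\mu t}$, beginning with
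\[
\partial_z\mathcal N(t_0,1)\sqrt{\mu/2}\,(1-\mu t)^{-1/2}.
\]
Singularity analysis \cite{FO} gives \eqref{eq:w} and the formula for $B_0$.

The same argument applies to paths from $(N,0)$. For these the sum in the formula is $O(Nc_p(t_0)^{-pN})$, so their constant is positive for large $N$. Prefixing $N$ horizontal steps gives $B_0>0$.
\end{proof}

For $p=1$ these formulas evaluate to $A_0\approx0.27731$ and $B_0\approx0.21869$, in agreement with \cite{JPR08}. For $p=2$ they give $A_0\approx0.4327$ and $\nu_2\approx1.9937$.

\section{The nature of the generating functions}
A series is D-finite if it satisfies a linear differential equation with polynomial coefficients.

\begin{theorem}\label{thm:D}
If $p>0$ is an integer or is irrational, then neither $V_p$ nor $W_p$ is D-finite. If $p$ is irrational, both have an arc of natural boundary through $-t_p$.
\end{theorem}

By \eqref{eq:exit} it is enough to study $F+G$. In the symmetric wedge $G=F$. In the asymmetric wedge, \eqref{eq:vroot} gives $v<-1$ for $-t_p\le t<0$. So by \eqref{eq:G},
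\begin{equation}\label{eq:neg}
\text{if $q=0$, then $G$ is analytic near the segment $[-t_p,0]$.}
\end{equation}

\subsection{Integer slopes}
We continue $F$ past $t_p$ on either side, and show that the two continuations agree at infinitely many points near $t=1$.

Fix $y\in(0,1)$. The polynomial $\xi(z)$ has only real zeros, so its critical points and critical values are real. On $[c_p(y),\infty)$ it decreases from $\xi_c=\xi_c(y)$ to $-\infty$. The inverse of this restriction therefore extends to an analytic function $Z$ on $\mathcal S=\mathbb C\setminus[\xi_c,\infty)$, continuous up to each bank of the slit.

\begin{lemma}\label{lem:slit}
On $\mathcal S$ and on both banks, $\inf|Z|>1$ and $\xi Z(\xi)^{-2p}\in\mathcal S$. For $\xi>\xi_c$ the two boundary values of $Z$ are non-real, and hence are simple roots.
\end{lemma}
\begin{proof}
For real $\xi\le\xi_c$ we have $Z\geq c_p(y)>1$ and $\xi Z^{-2p}<\xi_c$. By symmetry it remains to treat $\im\xi<0$ and the lower bank. If $\im\xi<0$, then $z=Z(\xi)$ lies in the upper half-plane, and by continuity
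\[
\psi:=(p-1)\arg z+\arg(z-y)+\arg(z-1/y)=\arg(-\xi)\in(0,\pi).
\]
A boundary value at $\xi>\xi_c$ cannot be real. Indeed, $\xi(z)\le\xi_c$ for real $z\ge y$, and $\psi>\pi$ near real $z<y$.

On the open upper unit semicircle $\psi=\pi+p\arg z>\pi$. So $Z$ avoids the unit circle. As $Z\to\infty$ with $\xi$, we get $\inf|Z|>1$. Finally, $(p+1)\arg z<\psi\le\pi$. Hence $\psi-2p\arg z$, which is an argument of $-\xi z^{-2p}$, lies in $(-\pi,\pi)$.
\end{proof}

Start from $\xi_0\ne\xi_c$, in $\mathcal S$ or on a bank, and put $z_n=Z(\xi_n)$ and $\xi_{n+1}=\xi_nz_n^{-2p}$. Then $\xi_n\to0$, and every $z_n$ is a simple root. By \eqref{eq:f}, the formula
\begin{equation}\label{eq:cont}
f(\xi_0;y)=M_{z_0}\circ\cdots\circ M_{z_{n-1}}\bigl(f(\xi_n;y)\bigr),\qquad n\text{ large},
\end{equation}
continues $f$ analytically, jointly in $\xi_0$ and $y$.

For $t_p<t<1$ we have $t>\xi_c(t)$. Taking $\xi_0=y=t$ on the two banks gives analytic functions $F^\pm$ on $(t_p,1)$. By \eqref{eq:F} they are the continuations of $F$ on the two sides of $t_p$. Put $\Delta=F^+-F^-$. The function $F$ is analytic in $\sqrt{t_p-t}$, and it is singular at $t_p$ by Proposition~\ref{prop:F} and Pringsheim's theorem. Hence $\Delta\not\equiv0$.

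\begin{lemma}\label{lem:sep}
If $F+G$ satisfies a homogeneous linear differential equation with polynomial coefficients, then $\Delta(t)$ or $\Delta(-t)$ satisfies the same equation.
\end{lemma}
\begin{proof}
This is clear when $G=F$, so let $q=0$. If $p$ is odd then $F$ is odd, and by \eqref{eq:neg} we may subtract the two continuations of $F+G$ past $-t_p$.

Let $p$ be even. It suffices to continue $G$ to a neighbourhood of $t_p$ along a path in $|t|<t_p$. Follow the real axis, with a small detour around $t_0$. For $t_0<t<1$, \eqref{eq:vroot} gives $|v|=1$ and $v\ne\pm1$. Since $\Phi(t,v)=f(tv^{-p};t)$, equations \eqref{eq:G} and \eqref{eq:cont} provide the continuation unless $v(t_p)^p=1$.

Suppose that this equality holds. Write $t=t_p$, $u=u_p$ and $S=t+1/t$. The definitions of $t_p$, $u_p$ and $v$ give
\[
S-u-u^{-1}=(1-t^2)u^{-p},\qquad u^2-1=p(Su-u^2-1),\qquad S-v-v^{-1}=1-t^2.
\]
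The third equation makes $t$ an algebraic unit, and the first then makes $u$ an algebraic integer. The second gives $u^2\equiv1\pmod p$. So $u$ is invertible modulo $p^2$, and $u^p\equiv1\pmod{p^2/2}$. The first and third equations now give
\[
v+v^{-1}\equiv u+u^{-1}\pmod{p^2/2}.
\]
Since $p^2/2$ is even, we may square and subtract $4$ to obtain $(v-v^{-1})^2\equiv(u-u^{-1})^2\equiv0\pmod{p^2}$. Thus $(v-v^{-1})/p$ is a non-zero algebraic integer whose conjugates all have modulus at most $2/p$. This forces $p=2$. But then $v=\pm1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:zeros}
For small $\eps_0>0$, the function $\Delta(e^{-\eps})$ continues analytically to
\[
\Omega=\{\eps:|\eps|<\eps_0,\ \re\eps>\tfrac14|\eps|^{3/2}\},
\]
and it has a sequence of zeros in $\Omega$ tending to $0$.
\end{lemma}
\begin{proof}
Put $y=t=e^{-\eps}$, with $\eps=re^{i\theta}\in\Omega$. Define
\[
z_\zeta=\frac{\cosh(\zeta+\eps/2)}{\cosh(\zeta-\eps/2)},\qquad
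\hat\xi(\zeta)=\xi(z_\zeta)=\frac{\sinh\eps}2\,\frac{\cosh^{p-1}(\zeta+\eps/2)}{\cosh^{p+1}(\zeta-\eps/2)}.
\]
Both functions have period $i\pi$. Also $z_{-\zeta}=1/z_\zeta$, and $z_\zeta\to1/y$ as $\re\zeta\to+\infty$. Write $M_\zeta$ for $M_{z_\zeta}$. Call $\zeta$ \emph{admissible} if its distance from $\frac{i\pi}2+i\pi\Z$ exceeds $\sqrt r/5$. For such $\zeta$ we have $\tanh\zeta=O(r^{-1/2})$, and $M_\zeta$ is analytic and invertible.

\emph{Step 1: the iteration is almost a translation.} Define
\[
H(m,a)=\sum_{j\ge0}\frac{\tanh^{2j}m\,\tanh^{2j+1}a}{2j+1},\qquad\text{so that}\quad
\frac{\cosh(m+a)}{\cosh(m-a)}=e^{2H(m,a)\tanh m}.
\]
With $m=\zeta+h$, the relation $\hat\xi(\zeta+2h)=\hat\xi(-\zeta)$ therefore follows from
\[
(p+1)H(m,h-\eps/2)=(p-1)H(m,h+\eps/2).
\]
If $\zeta$ is admissible and $h,a=O(r)$, then $H(m,a)=a+O(r^2)$. So this equation reads $2h-p\eps=O(r^2)$. By Rouch\'e's theorem it has a unique solution with $|2h-p\eps|<r$. We obtain a function $\Psi(\zeta)=\zeta+2h$, analytic in $\zeta$ and $\eps$, with
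\[
\Psi(\zeta)=\zeta+p\eps+O(r^2),\qquad\hat\xi(\Psi(\zeta))=\hat\xi(-\zeta).
\]
The function $H$ is even and $i\pi$-periodic in $m$. By uniqueness,
\begin{equation}\label{eq:rev}
\Psi(\zeta+i\pi)=\Psi(\zeta)+i\pi,\qquad\Psi(-\Psi(\zeta))=-\zeta,
\end{equation}
whenever $\zeta$ and $\Psi(\zeta)$ are admissible.

\emph{Step 2: two orbits.} For bounded $\omega$ away from $0$ we have $\hat\xi(\frac{i\pi}2+\omega\sqrt\eps)=-1/(2\omega^2)+O(\sqrt r)$. So $\hat\xi(\zeta)=t$ has solutions
\[
\zeta_0^\pm=\tfrac{i\pi}2\pm i\sqrt{\eps/2}+O(r),
\]
analytic in $\eps$, and each is the only solution within distance $\sqrt r/2$ of $\frac{i\pi}2\pm i\sqrt{\eps/2}$. Put $\zeta_{n+1}^\pm=\Psi(\zeta_n^\pm)$ and $s=npr$. As long as the earlier points are admissible,
\begin{equation}\label{eq:orbit}
\zeta_n^\pm=\tfrac{i\pi}2\pm i\sqrt{\eps/2}+se^{i\theta}+O((1+s)r).
\end{equation}
For $s\le3$, the distance from $\zeta_n^\pm$ to $\frac{i\pi}2$ is at least
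\[
\sqrt{r/2}\cos(\theta/2)-O(r)\ge\sqrt r/2-O(r),
\]
and its distance to the other points of $\frac{i\pi}2+i\pi\Z$ is at least $\pi-3-o(1)$. For $s\ge3$, the inequality $\cos\theta>\sqrt r/4$ gives
\[
\re\zeta_n^\pm\ge(s/4-1/2)\sqrt r-O(sr)\ge s\sqrt r/13 .
\]
By induction every $\zeta_n^\pm$ is admissible, and $\re\zeta_n^\pm\to\infty$ locally uniformly in $\eps$. By \eqref{eq:f}, the expressions
\[
\hat F^\pm(\eps)=M_{\zeta_0^\pm}\circ\cdots\circ M_{\zeta_{n-1}^\pm}\bigl(f(\hat\xi(\zeta_n^\pm);t)\bigr)
\]
do not depend on $n$ once $n$ is large. They are therefore analytic on $\Omega$.

\emph{Step 3: comparison with $F^\pm$.} Let $\eps>0$ be small. Then $|z_\zeta|>1$ exactly when $\re\zeta>0$, and $z_\zeta=1+O(\sqrt\eps)$ for admissible $\zeta$. For $|\xi|\le1$, the equation $\xi(z)=\xi$ has exactly two roots in $|z|>1/2$, because as $\eps\to0$ two roots tend to $1$ and the rest tend to $0$.

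For $\xi=t$ these roots are $z_{\zeta_0^\pm}$, so they are the two boundary values of $Z$. Fix either sign, and suppose that $z_n=z_{\zeta_n}$ in \eqref{eq:cont}. The two roots for $\xi_{n+1}$ are then $1/z_n$, inside the unit circle, and $z_{\zeta_{n+1}}$, outside it. Hence $z_{n+1}=z_{\zeta_{n+1}}$. So $\hat F^+-\hat F^-$ continues $\Delta(e^{-\eps})$, up to sign.

\emph{Step 4: palindromic orbits.} Write $\zeta_n=\zeta_n^+$. For large $N$ put
\[
r_N=\frac\pi{2pN},\qquad\eps_N=ir_N+\frac{1-i}\pi\,r_N^{3/2}.
\]
Since $1/\pi>1/4$, the disc $|\eps-\eps_N|\le N^{-7/4}$ lies in $\Omega$. On this disc \eqref{eq:orbit} gives
\[
\tfrac12(\zeta_N+\zeta_{N+1})-i\pi=Np(\eps-\eps_N)+O(1/N).
\]
By Rouch\'e's theorem the disc contains a point $\eps$ with $\zeta_N+\zeta_{N+1}=2\pi i$. At this point \eqref{eq:rev} gives, by induction,
\[
\zeta_{N+1+j}=2\pi i-\zeta_{N-j}\qquad(0\le j\le N).
\]
By \eqref{eq:inv}, the composition $M_{\zeta_0}\circ\cdots\circ M_{\zeta_{2N+1}}$ is therefore the identity. Moreover
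\[
\hat\xi(\zeta_{2N+2})=\hat\xi(-\zeta_{2N+1})=\hat\xi(\zeta_0)=t,\qquad
\zeta_{2N+2}=2\pi i-\zeta_0+O(r)=i\pi+\zeta_0^-+O(r).
\]
So $\zeta_{2N+2}=i\pi+\zeta_0^-$, and the rest of the orbit is the orbit of $\zeta_0^-$ translated by $i\pi$. Hence $\hat F^+(\eps)=\hat F^-(\eps)$.
\end{proof}

We now use the theorem of Andr\'e, Chudnovsky and Katz \cite{An,DGS}, which was applied to lattice walks in \cite{BRS}. It states that if a D-finite series has integer coefficients and positive radius of convergence, then its minimal differential equation has only regular singular points, with rational exponents.

Suppose that $F+G$ is D-finite. By Lemma~\ref{lem:sep}, $\Delta(e^{-\eps})$ is then a finite sum of terms $\eps^a(\log\eps)^jh(\eps)$, with $a\in\mathbb Q$, $j\in\mathbb N$ and $h$ analytic at $0$. Since it is non-zero, it is asymptotic to a non-zero multiple of a single $\eps^a(\log\eps)^j$, uniformly for $|\arg\eps|\le\pi/2$. This contradicts Lemma~\ref{lem:zeros}, and proves Theorem~\ref{thm:D} for integer $p$.

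\subsection{Irrational slopes}
By \eqref{eq:neg} and $F=t+(1-t)F_0$, it suffices to show that $F_0(-t)$ has an arc of natural boundary through $t_p$. The functions $\rho=\rho_p(t)$ and $c=c_p(t)$ extend analytically to a small neighbourhood $\mathcal D$ of $t_p$, which $\rho$ maps bijectively onto a disc centred at $1$. We take $\mathcal D$ so small that $|t|<t_*$ and $|c|>u_*$ on its closure.

For $x\in\Z-pk$, Cauchy's formula on the circle $|z|=|c|$ gives
\[
m_t^{*k}(\{x\})=\frac{\rho^kc^{-x}}{2\pi}\int_{-\pi}^\pi Q_t(\phi)^ke^{-ix\phi}\,d\phi,\qquad
Q_t(\phi)=\frac{\Lambda_t(ce^{i\phi})e^{-ip\phi}}{\Lambda_t(c)}.
\]
Here $\log Q_t(\phi)=-b(t)\phi^2+O(\phi^3)$ with $b(t_p)>0$, and $|Q_{t_p}(\phi)|<1$ for $\phi\ne0$. After shrinking $\mathcal D$, Laplace's method gives
\[
m_t^{*k}(\{x\})=\rho^kc^{-x}\bigl(\gamma k^{-1/2}+O((1+x)/k)\bigr),\qquad\gamma=(4\pi b)^{-1/2},
\]
uniformly for $t\in\mathcal D$ and $x\ge0$.

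As $p$ is irrational, $\chi(Y-pk)=(-1)^{Y+k}$ is a well-defined character of $\Z+p\Z$, and $m_{-t}=\chi m_t$. Consequently
\begin{equation}\label{eq:At}
\A_{-t}=\sum_{k\geq1}\rho^k\Bigl(\gamma k^{-3/2}\sum_{0<x\in\Z-pk}\chi(x)c^{-x}\delta_x+O(k^{-2})\Bigr),
\end{equation}
where the error is analytic in $t$ and is measured in norm. Thus $\A_{-t}$ and $\Pi_{-t}$ are analytic where $|\rho|<1$, and norm-continuous where $|\rho|\le1$. By \eqref{eq:spitzer}, \eqref{eq:FN} and \eqref{eq:dom}, $F_0(-t)$ continues analytically to $\{t\in\mathcal D:|\rho|<1\}$.

For odd $m$ put $\eta_m=-e^{i\pi mp}$. These points are dense on the unit circle, and
\begin{equation}\label{eq:chi}
\chi(x)\eta_m^k=e^{-i\pi mx}\qquad(x\in\Z-pk).
\end{equation}
For $\eta_m$ near $1$, define $t^{(m)}\in\mathcal D$ by $\rho(t^{(m)})=\eta_m$, and put $\theta_m=\log c_p(t^{(m)})+i\pi m$. Let $t\to t^{(m)}$ along the curve $\rho=r\eta_m$, $r\uparrow1$.

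Differentiate \eqref{eq:At}, using Cauchy's estimate for the bracket. By \eqref{eq:chi},
\[
\partial_t\A_{-t}=\frac{\gamma\rho'}\rho\sum_kk^{-1/2}r^k\sum_{0<x\in\Z-pk}e^{-i\pi mx}c^{-x}\delta_x+O\Bigl(\log\frac1{1-r}\Bigr).
\]
So $\sqrt{1-r}\,\partial_t\A_{-t}$ is bounded in norm. By Weyl's theorem and partial summation, its mass on $(s,\infty)$ tends to $\Gamma_me^{-\theta_ms}$ for each $s\ge0$. Here $\Gamma_m\ne0$ is the value of $\sqrt\pi\,\gamma\rho'/(\rho\theta_m)$ at $t^{(m)}$.

Now $\partial_t\Pi=\Pi*\partial_t\B$, together with \eqref{eq:FN}, \eqref{eq:dom} and dominated convergence, gives
\begin{equation}\label{eq:blow}
\sqrt{1-r}\,\partial_tF_0(-t)\longrightarrow\Gamma_m\Bigl(J_m(0)-\sum_\sigma(-t^{(m)})^{|\sigma|}J_m(s_\sigma)\Bigr),
\end{equation}
where
\[
J_m(s)=\int_{[0,s]}e^{-\theta_m(s-x)}\,\Pi_{-t^{(m)}}(dx)=O(u_*^{-s})
\]
uniformly in $m$.

Finally, let $m$ run through any sequence with $\eta_m\to1$. Then $t^{(m)}\to t_p$, and by \eqref{eq:chi}, $e^{-i\pi mx}\to\chi(x)$ for each $x\in\Z+p\Z$. The measure $\Pi_{-t_p}$ is a non-zero multiple of $\chi\Pi_{t_p}$, and it is concentrated on $\Z+p\Z$. By Lemma~\ref{lem:T}, for $s\in\Z+p\Z$ the value $J_m(s)$ therefore tends to a fixed non-zero multiple of $\chi(s)\tau(s)$.

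Since $\chi(s_\sigma)=(-1)^{|\sigma|}$, the bracket in \eqref{eq:blow} tends to that multiple of the constant $C_0>0$ of \eqref{eq:CN}. So the bracket is non-zero whenever $\eta_m$ is close enough to $1$, and $F_0(-t)$ is then singular at $t^{(m)}$. These points are dense in an arc of $|\rho|=1$ through $t_p$. This completes the proof of Theorem~\ref{thm:D}.

\section{Conclusions}
The symmetric and asymmetric models are now solved for all integer slopes, and their asymptotics are known for all real slopes. In the symmetric wedge the slope determines the growth rate $\nu_p$ of the correction term, while the exponent $-3/2$ is the same for every $p$. In the asymmetric wedge the slope affects only the constants in \eqref{eq:w}.

Theorem~\ref{thm:D} leaves out the non-integer rational slopes. For these, \eqref{eq:wald} couples several series, one for each residue of $k$ modulo the denominator of $p$, and we have no analogue of Lemma~\ref{lem:slit}. We expect that $V_p$ and $W_p$ are not D-finite for any $p>0$, but we have not proved this.

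\begin{thebibliography}{99}\small
\bibitem{An} Y.~Andr\'e. \emph{G-Functions and Geometry}. Vieweg, 1989.
\bibitem{BF02} C.~Banderier and P.~Flajolet. Basic analytic combinatorics of directed lattice paths. \emph{Theoret. Comput. Sci.}, 281:37--80, 2002.
\bibitem{BW19} C.~Banderier and M.~Wallner. The kernel method for lattice paths below a line of rational slope. In \emph{Lattice Path Combinatorics and Applications}. Springer, 2019.
\bibitem{BR} R.~N. Bhattacharya and R.~Ranga Rao. \emph{Normal Approximation and Asymptotic Expansions}. Wiley, 1976.
\bibitem{BRS} A.~Bostan, K.~Raschel and B.~Salvy. Non-D-finite excursions in the quarter plane. \emph{J. Combin. Theory Ser. A}, 121:45--63, 2014.
\bibitem{CNW} J.~Chover, P.~Ney and S.~Wainger. Functions of probability measures. \emph{J. Analyse Math.}, 26:255--302, 1973.
\bibitem{Doob} J.~L. Doob. Heuristic approach to the Kolmogorov--Smirnov theorems. \emph{Ann. Math. Statist.}, 20:393--403, 1949.
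\bibitem{DGS} B.~Dwork, G.~Gerotto and F.~J. Sullivan. \emph{An Introduction to G-Functions}. Princeton University Press, 1994.
\bibitem{FO} P.~Flajolet and A.~M. Odlyzko. Singularity analysis of generating functions. \emph{SIAM J. Discrete Math.}, 3:216--240, 1990.
\bibitem{HW85} J.~M. Hammersley and S.~G. Whittington. Self-avoiding walks in wedges. \emph{J. Phys. A}, 18:101--111, 1985.
\bibitem{HRT} V.~H. Hoang, K.~Raschel and P.~Tarrago. Harmonic functions for singular quadrant walks. arXiv:2208.00477.
\bibitem{Ig} D.~L. Iglehart. Random walks with negative drift conditioned to stay positive. \emph{J. Appl. Probab.}, 11:742--751, 1974.
\bibitem{JPR07} E.~J. Janse van Rensburg, T.~Prellberg and A.~Rechnitzer. Directed paths in a wedge. \emph{J. Phys. A}, 40:14069--14084, 2007.
\bibitem{JPR08} E.~J. Janse van Rensburg, T.~Prellberg and A.~Rechnitzer. Partially directed paths in a wedge. \emph{J. Combin. Theory Ser. A}, 115:623--650, 2008. arXiv:math/0609834.
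\bibitem{MM14} S.~Melczer and M.~Mishna. Singularity analysis via the iterated kernel method. \emph{Combin. Probab. Comput.}, 23:861--888, 2014.
\bibitem{MR09} M.~Mishna and A.~Rechnitzer. Two non-holonomic lattice walks in the quarter plane. \emph{Theoret. Comput. Sci.}, 410:3616--3630, 2009.
\bibitem{Po} S.~Poznanovi\'c. A bijection between partially directed paths in the symmetric wedge and matchings. arXiv:0803.4233.
\bibitem{Ru} M.~Rubey. Nestings of matchings and permutations and north steps in PDSAWs. arXiv:0712.2804.
\bibitem{Sp} F.~Spitzer. A combinatorial lemma and its application to probability theory. \emph{Trans. Amer. Math. Soc.}, 82:323--339, 1956.
\end{thebibliography}
\end{document}
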